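\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ra}{\rightarrow}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\ev}{\mathrm{ev}}

\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Minimal fillings]{Minimal fillings of unit cotangent bundles of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every $n\geq3$, even or odd, a strong symplectic filling of the unit cotangent bundle of the $n$-sphere is diffeomorphic to the unit co-disc bundle unless it contains a holomorphic sphere of positive Chern number. In particular, all symplectically aspherical fillings and all fillings with vanishing first Chern class have this diffeomorphism type.
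\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

Which contact manifolds bound essentially one symplectic manifold? Above dimension $4$ the model answer is the theorem of Eliashberg--Floer--McDuff \cite[Theorem 1.5]{mcd91} that symplectically aspherical fillings of the standard sphere are diffeomorphic to a ball. Barth--Geiges--Zehmisch \cite{bgz} extended it to a large class of boundaries of subcritical Stein domains. Unit cotangent bundles are the first test beyond the subcritical range. Those of tori were treated in \cite{bgm,gkz}. For odd-dimensional spheres, Kwon--Zehmisch \cite{kz} proved uniqueness up to diffeomorphism among those aspherical fillings that contain a suitable complex hypersurface, which they call {\it fittings}. The hypersurface was later shown to be unnecessary by Bimmermann--Stratmann--Zehmisch \cite{bsz} and by Kwon--Oba \cite{ko}.

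These three proofs rest on a Lagrangian embedding of $S^{2d+1}$ into $\C^{d+1}\times\C P^d$ and on the vanishing of the Euler characteristic. They do not apply to even-dimensional spheres, where the zero section has non-zero self-intersection. In that case simple connectivity of aspherical fillings is announced in \cite{ko}, but to our knowledge not even their Betti numbers have been determined. The same parity problem appears in recent work of Zhou \cite{zhou26} on $ST^*\R P^n$, $n\geq3$, where the diffeomorphism type is found for Liouville fillings if $n$ is odd, and for Weinstein fillings if $n$ is even.

In this paper we remove the parity assumption, and we weaken asphericity to minimality. Let
\[
M=ST^*S^n\,,\qquad n\geq3\,,
\]
carry its canonical contact structure $\xi$. By a {\bf filling} $(W,\omega)$ of $(M,\xi)$ we mean a strong one. Thus $W$ is a compact connected symplectic manifold with boundary $M$, and there is a collar $(1-\varepsilon,1]\times M$ on which $\omega=\rmd(r\alpha)$ for a contact form $\alpha$ defining the co-oriented structure $\xi$. An $\omega$-tame almost complex structure $J$ is {\bf admissible} if $(r\alpha)\circ J=\rmd r$ on some such collar.

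Blowing up changes the topology of a filling, so some hypothesis is needed for uniqueness. The lines in an exceptional divisor have positive Chern number. Following the usage of birational geometry, we call $(W,\omega)$ {\bf minimal} if for at least one admissible $J$ all $J$-holomorphic spheres in $W$ satisfy $c_1\leq0$. A filling is minimal if it is {\bf symplectically aspherical}, that is, if $[\omega]$ vanishes on $\pi_2W$. It is also minimal if $c_1$ vanishes on $\pi_2W$, or equals a negative multiple of $[\omega]$ there.

\begin{thm}
\label{thm:main}
For a filling $(W,\omega)$ of $(ST^*S^n,\xi)$, $n\geq3$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(W,\omega)$ is minimal.
\item[(ii)] $(W,\omega)$ is symplectically aspherical.
\item[(iii)] $\omega$ is exact.
\item[(iv)] $W$ is diffeomorphic to $DT^*S^n$.
\end{enumerate}
\end{thm}

This is the higher-dimensional counterpart of McDuff's classification \cite{mcd90} of minimal fillings of $ST^*S^2$ up to diffeomorphism. The new implications are (ii)$\Rightarrow$(iv) for even $n$, and (i)$\Rightarrow$(iii) for all $n$. Exactness criteria of a similar kind for other contact manifolds, among them the standard sphere, are due to Zhou \cite{zhou21,zhou23}. We make no claim about the symplectomorphism type of $W$.

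Combined with \cite{zhou26}, the theorem also settles the remaining case of real projective spaces.

\begin{cor}
\label{cor:rp}
For all $n\geq3$, every Liouville filling of $ST^*\R P^n$ is diffeomorphic to $DT^*\R P^n$.
\end{cor}

For the proof we close up $W$ with a cap taken from the complex quadric and study the moduli space of all lines in the resulting manifold. Universal families of lines have been used to study fillings by Ghiggini--Niederkr\"uger \cite{gn} and in \cite{ko,zhou26}. Our main observation is that a {\it product} of two intersection numbers of $W$ is a single integral over the moduli space, in which the four classes enter symmetrically. This forces the intersection form to have rank at most $1$ over every field. The argument for aspherical fillings needs only the classical theory of simple holomorphic spheres \cite{mcsa}. Gromov--Witten invariants of general symplectic manifolds are used for (i)$\Rightarrow$(iii) alone.

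%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From homotopy type to diffeomorphism type\label{sec:top}}

For odd $n$, a simply connected filling with the homology of $S^n$ is standard by the argument of \cite[Section 2]{kz}, which uses a section of the sphere bundle. For even $n$ there is no section, and we use information about the tangent bundle instead.

\begin{prop}
\label{prop:top}
Let $n\geq4$ be even and let $L$ be $S^n$ or $\R P^n$. Let $W$ be a compact connected $2n$-manifold with boundary $ST^*L$ such that $\pi_1\partial W\ra\pi_1W$ is an isomorphism. Suppose that there is a homotopy equivalence $f\co L\ra W$ for which the real vector bundles $f^*TW$ and $TL\oplus TL$ are stably isomorphic. Then $W$ is diffeomorphic to $DT^*L$.
\end{prop}

The proof takes up the rest of this section.

\subsection{A disc bundle}

By Haefliger \cite{hae}, a $\pi_1$-surjective map from a closed connected $n$-manifold to a connected $2n$-manifold, $n\geq3$, is homotopic to an embedding. So we may assume that $f$ embeds $L$ into $\Int W$. Denote by $\nu$ its normal bundle and by $W_0$ a closed tubular neighbourhood, and put
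\[
X:=W\setminus\Int W_0\,.
\]
Since $L$ has codimension at least $3$, the maps $\pi_1X\ra\pi_1W$ and $\pi_1\partial W_0\ra\pi_1W_0$ are isomorphisms. Hence both boundary components of $X$ include by $\pi_1$-isomorphisms. On the universal covers, which are compact, excision gives
\[
H_*(\widetilde X,\partial\widetilde W_0)=H_*(\widetilde W,\widetilde W_0)=0\,,
\]
and Poincar\'e--Lefschetz duality gives $H_*(\widetilde X,\partial\widetilde W)=0$. Thus $X$ is an $h$-cobordism. The Whitehead groups of the trivial group and of $\Z_2$ vanish, so $X$ is a product by the $s$-cobordism theorem, see \cite{mil}. Therefore $W$ is diffeomorphic to the disc bundle of $\nu$.

\subsection{Identifying the bundle}

Because $\nu\oplus TL\cong f^*TW$, there is an isomorphism
\[
\phi\co\nu\oplus\underline{\R}^N\longrightarrow TL\oplus\underline{\R}^N
\]
for some $N\geq2$. It identifies the orientation bundles of $\nu$ and $L$, so that $\nu$ has an Euler number $e(\nu)\in\Z$. The pull-back of $\nu$ to $S^n$ has a sphere bundle with total space diffeomorphic to $ST^*S^n$. As $H_{n-1}ST^*S^n=\Z_2$, the Gysin sequence shows that this pull-back has Euler number $\pm2$. Hence $e(\nu)=\pm e(TL)$. After composing $\phi$ with a reflection of $\R^N$, if necessary, we have $e(\nu)=e(TL)$.

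Via $\phi$, the bundles $\nu$ and $TL$ are complements of two $N$-frames in $TL\oplus\underline{\R}^N$. The Stiefel manifold of $N$-frames in $\R^{n+N}$ is $(n-1)$-connected. For even $n$ its $n$th homotopy group is infinite cyclic, and the complement of the frame over a generator is $TS^n$. So after a homotopy our two frames agree outside an $n$-disc in $L$. On that disc they differ by some $m\in\Z$, and
\[
0=e(\nu)-e(TL)=\pm2m\,.
\]
The frames are therefore homotopic, and $\nu\cong TL\cong T^*L$. This proves Proposition \ref{prop:top}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Holomorphic lines via a quadric cap\label{sec:lines}}

The aim of this section is to establish the hypotheses of Proposition \ref{prop:top} for aspherical fillings.

\begin{prop}
\label{prop:asph}
Let $n\geq4$ be even and let $(W,\omega)$ be a symplectically aspherical filling of $(M,\xi)$. Then $W$ is homotopy equivalent to $S^n$, and $TW$ is stably trivial.
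\end{prop}

In Sections \ref{subsec:cap} and \ref{subsec:oneline} we allow any $n\geq3$ and any filling, since they will be used again in Section \ref{sec:minimal}.

\subsection{The quadric and capping\label{subsec:cap}}

Consider the quadric and its hyperplane section
\[
Q:=\{z_0^2=z_1^2+\cdots+z_{n+1}^2\}\subset\C P^{n+1}\,,
\qquad
\Sigma:=Q\cap\{z_0=0\}\,.
\]
Scale the Fubini--Study form so that lines have area $\kappa>0$. Then $Q$ is the symplectic cut of a round co-disc bundle of $S^n$, of radius proportional to $\kappa$, along the geodesic flow on its boundary. The open co-disc bundle corresponds to $Q\setminus\Sigma$, see \cite{aud}.

Fix a collar of $(W,\omega)$ with contact form $\alpha$. The canonical Liouville form $\lambda$ induces $\alpha$ on a fibrewise star-shaped hypersurface $M\subset T^*S^n$, and we take $\kappa$ so large that this hypersurface lies in $Q\setminus\Sigma$. Let $\cp\subset Q$ be the closed region bounded by $M$ that contains $\Sigma$. It is a $2$-disc bundle over $\Sigma$. Gluing gives a closed symplectic manifold
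\[
(Z,\Omega):=(W,\omega)\cup_M\cp\,.
\]
The primitive $\lambda$ of $\Omega$ on $\cp\setminus\Sigma$ extends by $r\alpha$ over the collar in $W$.

Let $h\in H^2(Z;\Z)$ be Poincar\'e dual to $\Sigma$. It restricts to the hyperplane class of $\Sigma$, so that
\[
\int_Zh^n=2\,,
\qquad
[\Omega]|_{\Sigma}=\kappa h|_{\Sigma}\,.
\]
The value of $h$ on a sphere is called its {\bf degree}. A line in $\Sigma$ has degree $1$, area $\kappa$ and Chern number $n$ in $Z$.

A tame almost complex structure $J$ on $Z$ is called {\bf adapted} if it is admissible on $W$ for the chosen collar, possibly shortened, and equals the complex structure of $Q$ near $\Sigma$. Any $J$ on $W$ that is admissible for this collar has an adapted extension.

\begin{lem}
\label{lem:degree}
Let $J$ be adapted and let $u\co\C P^1\ra Z$ be a non-constant holomorphic sphere. Then the degree of $u$ is non-negative, and the following hold.
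\begin{enumerate}
\item[(i)] If the degree is $0$, then the image of $u$ lies in $W$.
\item[(ii)] If the degree is $1$ and the image contains two distinct points of $\Sigma$, then $u$ parametrises a line in $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For a sphere in $\Sigma$ the degree is the projective degree, which is positive. Any other sphere meets $\Sigma$ in finitely many points, each of which contributes positively. This proves non-negativity and (ii), and it shows that spheres of degree $0$ avoid $\Sigma$.

For such a sphere choose a regular value $r_0<1$ of $r\circ u$ close to $1$, and let $S$ be the preimage of $\{r\geq r_0\}\cup\cp$. If $\zeta$ is a positive tangent vector to $\partial S$, then $\mathrm i\zeta$ points into $S$, so that $u^*\lambda(\zeta)=-\rmd(r\circ u)(\mathrm i\zeta)\leq0$. By Stokes' theorem $\int_Su^*\Omega\leq0$. As $u$ is non-constant, $S$ is empty.
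\end{proof}

\subsection{A single line\label{subsec:oneline}}

Fix $p\in\Sigma$, and let $p^{\perp}\subset\C P^{n+1}$ be the hyperplane tangent to $Q$ at $p$. The lines of $Q$ through $p$ sweep out the cone $Q\cap p^{\perp}$. Fix a line $\ell\subset\Sigma$ that is not contained in $p^{\perp}$. Then $p\notin\ell$, and $\ell$ meets $p^{\perp}$ transversely in one point $q$. Let $C\subset\Sigma$ be the line through $p$ and $q$. We write
\[
\gamma\in H^{2n-2}(Z;\Z)\,,
\qquad
\mu\in H^{2n}(Z;\Z)
\]
for the Poincar\'e duals of $\ell$ and of $p$. Observe that $h\gamma=\mu$.

\begin{lem}
\label{lem:oneline}
Let $J$ be adapted. Among the stable holomorphic maps of genus $0$ and total degree $1$ with two marked points, $(C,p,q)$ is the only one that evaluates into $\{p\}\times\ell$. It is Fredholm regular, and there the evaluation map meets $\{p\}\times\ell$ transversely and positively.
\end{lem}

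\begin{proof}
By Lemma \ref{lem:degree}, such a stable map has one component of degree $1$, and all other non-constant components lie in $W$. So the component of degree $1$ passes through $p$ and meets $\ell$. By Lemma \ref{lem:degree} (ii) it is a line in $\Sigma$, hence equal to $C$. The image of the stable map is connected, so there are no other non-constant components. The marked points have different images, so stability excludes constant components.

Near $C$ the moduli space is that of lines in $Q$. These are regular because the tangent bundle of the homogeneous space $Q$ is globally generated. Evaluation at the first marked point is a submersion, again by homogeneity. On its fibre over $p$, evaluation at the second marked point is a local biholomorphism onto the hypersurface $Q\cap p^{\perp}$ near its smooth point $q$. This hypersurface is transverse to $\ell$, and all orientations are the complex ones.
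\end{proof}

\subsection{The moduli space of lines\label{subsec:moduli}}

For the rest of Section \ref{sec:lines} we make the assumptions of Proposition \ref{prop:asph}. Let $\MM$ be the space of unparametrised $J$-holomorphic spheres in $Z$ of degree $1$, area $\kappa$ and Chern number $n$.

\begin{lem}
\label{lem:moduli}
For a suitable adapted $J$, the space $\MM$ is a closed oriented manifold of dimension $4n-6$.
\end{lem}

\begin{proof}
Spheres of degree $1$ are simple. Keep $J$ standard on a closed tubular neighbourhood $V\subset\Int\cp$ of $\Sigma$. The elements of $\MM$ that lie in $V$ are lines of $Q$, hence regular. All other elements meet $\Sigma$ and leave $V$, so they pass through the open set $\Int\cp\setminus V$. They become regular after a generic perturbation of $J$ in that set, see \cite[Chapter 3]{mcsa}. So $\MM$ is an oriented manifold of dimension $2n+2n-6$.

By asphericity and Lemma \ref{lem:degree}, every non-constant holomorphic sphere has degree at least $1$. A Gromov limit of elements of $\MM$ therefore has only one non-constant component, which means that $\MM$ is compact.
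\end{proof}

We do not need $\MM$ to be connected. The {\bf universal line} $\UU$ is the space of elements of $\MM$ with one marked point. It comes with an oriented $2$-sphere bundle projection and an evaluation map
\[
\MM\stackrel{\pi}{\longleftarrow}\UU\stackrel{\ev}{\longrightarrow}Z\,.
\]
For $a\in H^jZ$, with coefficients in $\Z$ or in a field, integration along the fibre defines
\[
\bar a:=\pi_*\ev^*a\in H^{j-2}\MM\,.
\]
The integral of $\bar\mu\bar\gamma$ is the intersection number of $\ev\times\ev\co\UU\times_{\MM}\UU\ra Z\times Z$ with $\{p\}\times\ell$. So Lemma \ref{lem:oneline} gives
\begin{equation}
\label{eq:count}
\int_{\MM}\bar\mu\,\bar\gamma=1\,.
\end{equation}
The degree method of \cite{mcd91} now yields the simple connectivity announced in \cite{ko}.

\begin{lem}
\label{lem:pi1}
$W$ is simply connected.
\end{lem}

\begin{proof}
As $M$ and $\cp\simeq\Sigma$ are simply connected, $\pi_1W=\pi_1Z$. Isotope $\ell$ to a smooth $2$-sphere $\ell'\subset Z$ transverse to $\ev$, and put $\MM':=\ev^{-1}(\ell')$. Let $\UU'\ra\MM'$ be the pull-back of the bundle $\UU\ra\MM$ along $\pi|_{\MM'}$. The evaluation map $\UU'\ra Z$ has mapping degree
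\[
\int_{\MM'}\pi^*\bar\mu=\int_{\UU}\pi^*\bar\mu\cdot\ev^*\gamma=\int_{\MM}\bar\mu\,\bar\gamma=1\,.
\]
The $2$-sphere bundle $\UU'$ has a tautological section. This section carries the fundamental group of each component, and it evaluates into the simply connected $\ell'$. So $\UU'\ra Z$ lifts to the universal cover of $Z$. For a map of degree $1$ this is possible only if the cover has one sheet.
\end{proof}

\subsection{Four classes on a line\label{subsec:four}}

In this subsection cohomology has coefficients in an arbitrary field $\F$. Write $(a,b):=\int_Zab$ and
\[
K:=\ker\big(H^*Z\longrightarrow H^*\Sigma\big)\,.
\]
The classes $h$ and $\gamma$ are dual to submanifolds of $\Sigma$, so that
\[
ah=0\quad\text{and}\quad a\gamma=0\qquad\text{for all }a\in K\,.
\]

\begin{lem}
\label{lem:rank}
The restriction of the pairing $(\,.\,,.\,)$ to $K$ has rank at most $1$.
\end{lem}

The computation that leads to \eqref{eq:two} below is modelled on the one of Beauville--Donagi \cite{bd} for lines on a cubic fourfold.

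\begin{proof}
The class $\tau:=\ev^*h$ integrates to $1$ over the fibres of $\pi$. By the Leray--Hirsch theorem, $H^*\UU$ is a free $H^*\MM$-module with basis $1,\tau$, and $\pi_*$ reads off the coefficient of $\tau$. Thus we can write
\[
\tau^2=c\tau+c'\,,
\qquad
\ev^*a=\bar a\tau+a'
\]
with $c,c',a'\in H^*\MM$. Comparing coefficients of $\tau$ in $\ev^*(ha)$ and in $\ev^*(ab)$, we find
\[
\overline{ha}=c\bar a+a'\,,
\qquad
\overline{ab}=c\bar a\bar b+a'\bar b+\bar ab'
\]
for all $a,b\in H^*Z$. If $a\in K$, the first expression vanishes, and the second becomes
\[
\overline{ab}=\bar ab'=\bar a\big(\overline{hb}-c\bar b\big)\,.
\]
We apply this once with $b\in K$ and once with $b=\gamma$, and obtain
\begin{equation}
\label{eq:products}
\overline{ab}=-c\,\bar a\bar b
\quad\text{and}\quad
\bar a\bar\mu=c\,\bar a\bar\gamma
\qquad\text{for all }a,b\in K\,.
\end{equation}

Suppose that $a,b\in K$ have complementary degrees, so that $ab=(a,b)\mu$. Then $(a,b)\bar\mu=-c\,\bar a\bar b$. Multiply by $\bar\gamma$ and integrate. With \eqref{eq:count} and the second equation of \eqref{eq:products} this gives
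\begin{equation}
\label{eq:two}
(a,b)=-\int_{\MM}c\,\bar a\bar b\,\bar\gamma=-\int_{\MM}\bar a\bar b\,\bar\mu\,.
\end{equation}
Now let $a_1,a_2$ and $a_3,a_4$ be two pairs of classes in $K$, each of complementary degrees. We use \eqref{eq:two} for the first pair and $(a_3,a_4)\bar\mu=-c\,\bar a_3\bar a_4$ for the second. The result is
\begin{equation}
\label{eq:four}
(a_1,a_2)\,(a_3,a_4)=\int_{\MM}c\,\bar a_1\bar a_2\bar a_3\bar a_4\,.
\end{equation}
Up to sign, the right-hand side does not depend on the order of the four classes.

Let $a,b\in K$ have complementary degrees with $\deg a>n$. Then $a^2=0$, so that $c\,\bar a^2=0$ by \eqref{eq:products}, and \eqref{eq:four} gives
\[
(a,b)^2=\pm\int_{\MM}c\,\bar a^2\,\bar b^2=0\,.
\]
Hence the pairing on $K$ vanishes outside degree $n$. For classes $a,b,x,y\in K$ of degree $n$, equation \eqref{eq:four} gives
\[
(a,b)\,(x,y)=(-1)^n\,(a,y)\,(x,b)\,.
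\]
If the pairing is not zero, fix $a,b$ with $(a,b)\neq0$. The last equation then expresses $(x,y)$ as the product of a linear form in $x$ and a linear form in $y$.
\end{proof}

\subsection{The homotopy type\label{subsec:homology}}

\begin{lem}
\label{lem:homology}
$W$ is homotopy equivalent to $S^n$.
\end{lem}

\begin{proof}
Let $\F$ be a field, and let $\varrho$ be the rank of the map $H^*(W,M;\F)\ra H^*(W;\F)$, summed over all degrees. By Poincar\'e--Lefschetz duality, $\varrho$ is the rank of the cup product pairing on $H^*(W,M;\F)=H^*(Z,\cp;\F)$. This space maps onto $K$, preserving the pairing. So $\varrho\leq1$ by Lemma \ref{lem:rank}.

The spaces $H^*(W,M;\F)$ and $H^*(W;\F)$ have the same total dimension. The long exact sequence of $(W,M)$ therefore yields
\begin{equation}
\label{eq:betti}
\dim H^*(W;\F)=\varrho+\tfrac12\dim H^*(M;\F)\leq
\begin{cases}
2&\text{if }\operatorname{char}\F\neq2\,,\\
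3&\text{if }\operatorname{char}\F=2\,.
\end{cases}
\end{equation}
Here we used that the non-zero integral homology groups of $M$ are $\Z$, $\Z_2$, $\Z$ in degrees $0$, $n-1$, $2n-1$.

The unimodular lattice $H^n(Z;\Z)/\text{torsion}$ contains the vector $h^{n/2}$ of square $2$, so its rank is at least $2$. On the other hand, $\Sigma$ is a quadric of odd complex dimension, so that $H^*(\Sigma;\Q)=\Q[h]/(h^n)$. Hence $H^n(Z;\Q)\ra H^n(\Sigma;\Q)$ has a non-trivial kernel, and $H_n(W;\Q)\cong H^n(W,M;\Q)$ is not zero. By \eqref{eq:betti}, $W$ has the rational homology of $S^n$.

If $H_*(W;\Z)$ had torsion, the universal coefficient theorem would give a finite field $\F$ with $\dim H^*(W;\F)\geq4$. This contradicts \eqref{eq:betti}. So $W$ has the integral homology of $S^n$, and the claim follows from Lemma \ref{lem:pi1} and the theorems of Hurewicz and Whitehead.
\end{proof}

\subsection{The middle Chern class\label{subsec:chern}}

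Write $n=2k$. The stable class of the complex vector bundle $TW$ over $W\simeq S^{2k}$ is determined by its Chern character in $H^{2k}(W;\Q)$. This group restricts trivially to the boundary, so the contact structure gives no direct information. We shall compare characteristic numbers of $Z$ and $Q$ instead. Coefficients are rational from now on.

By Lemma \ref{lem:homology}, $H^*(Z,\Sigma)=H^*(W,M)$ is one-dimensional in degrees $n$ and $2n$, and zero otherwise. So $H^*Z$ has a basis
\[
1,h,\ldots,h^n,a\,,
\]
where $a$ has degree $n$ and $K$ is spanned by $a$ and $\mu$. Since $ah=0$, Poincar\'e duality implies $(a,a)\neq0$.

\begin{lem}
\label{lem:signature}
$Z$ and $Q$ have the same Euler characteristic $\chi$ and the same signature $\sigma$.
\end{lem}

\begin{proof}
The description of the cohomology applies to $Q$ too, which is the case of the standard filling. Both manifolds therefore have $\chi=n+2$, and $\sigma\in\{0,2\}$ because $(h^k,h^k)>0$. It remains to use Hirzebruch's congruence
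\[
\sigma\equiv(-1)^k\chi\mod4
\]
for closed almost complex manifolds of real dimension $4k$. We recall the reason. The coefficients $\chi^j$ of the $\chi_y$-genus \cite{hir} are integers by the index theorem, and they satisfy $\chi^j=\chi^{2k-j}$, $\sum\chi^j=\sigma$ and $\sum(-1)^j\chi^j=\chi$. So $\sigma-(-1)^k\chi$ is twice the sum of the $\chi^j$ with $j-k$ odd, and these come in equal pairs.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:asph}}]
In view of Lemma \ref{lem:homology}, only the tangent bundle remains to be considered. Let $s_j=j!\,\mathrm{ch}_j$ denote the $j$th power sum of the Chern roots. For the quadric we have $s_j(Q)=m_jh^j$ with $m_j=n+2-2^j$, where $h$ also denotes the hyperplane class of $Q$. The bundles $TZ$ and $TQ$ agree along $\Sigma$, so that $s_j(Z)-m_jh^j\in K$. These differences vanish for $j\neq k,2k$, and we write
\[
s_k(Z)=m_kh^k+\delta\,,
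\qquad
s_{2k}(Z)=m_{2k}h^{2k}+\epsilon\mu
\]
with $\delta\in\Q a$ and $\epsilon\in\Q$. We claim that $\delta=0$.

Consider a multiplicative characteristic class $F=\exp\big(\sum_{j\geq1}f_js_j\big)$. Since $h\delta=0$, and since $h^n$ integrates to $2$ on both manifolds, we have
\begin{equation}
\label{eq:genus}
\int_ZF(TZ)-\int_QF(TQ)=f_{2k}\,\epsilon+\tfrac12f_k^2\,(\delta,\delta)\,.
\end{equation}
By Lemma \ref{lem:signature} and the signature theorem, the left-hand side vanishes for the total Chern class and for the $L$-class. The total Chern class has $f_j=(-1)^{j-1}/j$, which gives
\[
\epsilon=(\delta,\delta)/k\,.
\]
For the $L$-class we have $\sum f_jx^j=\log(x/\tanh x)$. The product expansions of $\cosh$ and $\sinh$ show that $f_j=0$ for odd $j$, and that
\[
f_{2j}=\frac{(-1)^{j-1}}{j}\Big(\frac2\pi\Big)^{2j}\eta(2j)\,,
\qquad
\eta(s):=\sum_{m\geq1}\frac{(-1)^{m-1}}{m^s}\,.
\]
Equation \eqref{eq:genus} now reads
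\[
\Big(\frac{f_{2k}}k+\frac{f_k^2}2\Big)\,(\delta,\delta)=0\,.
\]
If $k$ is odd, the first factor equals $f_{2k}/k>0$. If $k$ is even, it equals
\[
\frac1{k^2}\Big(\frac2\pi\Big)^{2k}\big(2\eta(k)^2-\eta(2k)\big)\,,
\]
which is positive because $3/4<\eta(s)<1$ for $s\geq2$. Hence $(\delta,\delta)=0$. As $(a,a)\neq0$, this proves $\delta=0$.

The class $h$ vanishes on $W$. Therefore $\mathrm{ch}_k(TW)=0$, and $TW$ is stably trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimal fillings\label{sec:minimal}}

We return to arbitrary $n\geq3$. In a minimal filling, lines might a priori bubble off spheres of non-positive Chern number. We shall see that such spheres do not contribute to the one relation that is needed to control $[\omega]$.

\begin{prop}
\label{prop:exact}
If $(W,\omega)$ is a minimal filling of $(M,\xi)$, then $\omega$ is exact.
\end{prop}

\subsection{Gromov--Witten invariants}

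Genus zero Gromov--Witten invariants
\[
\langle a_1,\ldots,a_m\rangle_B\,,
\qquad
a_i\in H^*(Z;\R)\,,\quad B\in H_2(Z;\Z)\,,
\]
are defined for every closed symplectic $2n$-manifold $(Z,\Omega)$, and they satisfy the Kontsevich--Manin axioms, see \cite{fo} or \cite{hs,hirschi}. We only insert classes of even degree, in which the invariants are multilinear and symmetric. We use the following standard properties.
\begin{enumerate}
\item[(a)] The invariant vanishes unless $\sum\deg a_i=2n+2c_1(B)+2m-6$. For $B\neq0$ it also vanishes if, for some tame $J$, no stable $J$-holomorphic map of genus $0$ represents $B$.
\item[(b)] We have $\langle a_1,a_2,a_3\rangle_0=\int_Za_1a_2a_3$. For $B\neq0$ and $d\in H^2Z$ we have
\[
\langle1,a_1,a_2\rangle_B=0\,,
\qquad
\langle d,a_1,a_2\rangle_B=d(B)\,\langle a_1,a_2\rangle_B\,.
\]
\item[(c)] Let $(e_i)$ and $(e^i)$ be dual bases of the even cohomology. For each $A\in H_2(Z;\Z)$ the finite sum
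\[
\Phi_A(a_1,a_2,a_3,a_4):=\sum_{B+B'=A}\sum_i\langle a_1,a_2,e_i\rangle_B\,\langle e^i,a_3,a_4\rangle_{B'}
\]
is symmetric in $a_1,\ldots,a_4$.
\item[(d)] Let $a_1,a_2$ be dual to closed oriented submanifolds $Y_1,Y_2$. Suppose that all stable maps in the class $B$ with two marked points that evaluate into $Y_1\times Y_2$ are regular embedded spheres, at which the evaluation map is transverse to $Y_1\times Y_2$. Then $\langle a_1,a_2\rangle_B$ is their signed count.
\end{enumerate}
Property (d) expresses that the virtual fundamental class restricts to the ordinary one on the open set of regular embedded spheres.

\subsection{Exactness}

\begin{proof}[{\bf Proof of Proposition \ref{prop:exact}}]
Take an admissible $J$ on $W$ without holomorphic spheres of positive Chern number. Construct $(Z,\Omega)$ as in Section \ref{subsec:cap}, using the corresponding collar, and extend $J$ to an adapted structure. Put $A:=[C]$. By (b), (d) and Lemma \ref{lem:oneline},
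\begin{equation}
\label{eq:gw}
\langle h,\gamma,\mu\rangle_A=\langle\gamma,\mu\rangle_A=1\,.
\end{equation}
The class
\[
t:=[\Omega]-\kappa h\in H^2(Z;\R)
\]
restricts to zero on $\Sigma$, so that $ht=0$ and $t(A)=0$. It restricts to $[\omega]$ on $W$, so it suffices to show that $t=0$. For an arbitrary $b\in H^{2n-2}(Z;\R)$ we evaluate the relation
\begin{equation}
\label{eq:wdvv}
\Phi_A(h,\gamma,t,b)=\Phi_A(h,t,\gamma,b)\,.
\end{equation}

We claim that splittings $A=B+B'$ with $B,B'\neq0$ contribute to neither side. By (a) we may assume that both classes are represented by stable $J$-holomorphic maps. By Lemma \ref{lem:degree} one of them has degree $0$. If $h(B)=0$, then the first factor of each term contains $h$ and vanishes by (b). If $h(B')=0$, then $B'$ is a sum of holomorphic spheres in $W$, so that $c_1(B')\leq0$. The second factor has the form $\langle e^i,y,b\rangle_{B'}$ with $y\in\{t,\gamma\}$. By (a) it vanishes unless
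\[
\deg e^i+\deg y=2+2c_1(B')\leq2\,.
\]
Since $\deg y\geq2$, this leaves only $\deg e^i=0$, and then the factor vanishes by (b). This proves the claim.

Relation \eqref{eq:wdvv} has become
\[
\langle h\gamma,t,b\rangle_A+\langle h,\gamma,tb\rangle_A
=
\langle ht,\gamma,b\rangle_A+\langle h,t,\gamma b\rangle_A\,.
\]
The first and the last term vanish by (b), because $t(A)=0$. The third vanishes because $ht=0$. By \eqref{eq:gw} the second equals $\int_Ztb$. Thus $\int_Ztb=0$ for all $b$, and $t=0$ by Poincar\'e duality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $H^2(S^n;\R)=0$, (iv) implies (iii). By Stokes' theorem, (iii) implies (ii). An aspherical filling has no non-constant holomorphic spheres, so (ii) implies (i). Proposition \ref{prop:exact} says that (i) implies (iii).

It remains to deduce (iv) from (ii). For odd $n\geq3$ this is the main theorem of \cite{bsz}, and also \cite[Theorem 1.1]{ko}. For even $n\geq4$, Proposition \ref{prop:asph} provides a homotopy equivalence $f\co S^n\ra W$ with $f^*TW$ stably trivial. The bundle $TS^n\oplus TS^n$ is stably trivial too, and both $M$ and $W$ are simply connected. By Proposition \ref{prop:top}, $W$ is diffeomorphic to $DT^*S^n$.
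\hfill Q.E.D.

\subsection{Proof of Corollary \ref{cor:rp}}

Let $W$ be a Liouville filling of $ST^*\R P^n$, $n\geq3$. We use the following results of Zhou \cite[Theorem F]{zhou26}:
\begin{enumerate}
\item[(1)] The map $\pi_1\partial W\ra\pi_1W$ is an isomorphism, and $W$ has the integral homology and cohomology of $\R P^n$.
\item[(2)] The bundle $TW\oplus\underline{\C}$ is stably isomorphic to the sum of $n+1$ copies of the complex line bundle $E$ with $c_1(E)\neq0$ in $H^2(W;\Z)=\Z_2$.
\item[(3)] If $n$ is odd, then $W$ is diffeomorphic to $DT^*\R P^n$.
\end{enumerate}
So let $n$ be even. By (1) the double cover $\widetilde W$ is an exact filling of $ST^*S^n$. Theorem \ref{thm:main} gives $\widetilde W\simeq S^n$. In particular $\pi_jW=0$ for $1<j<n$, so there is a map $f\co\R P^n\ra W$ that induces an isomorphism on $\pi_1$.

The ring $H^*(\R P^n;\Z_2)$ is generated in degree $1$. Hence $f^*$ is onto in $\Z_2$-cohomology, and by (1) it is bijective. The Gysin sequences of the double covers and the five lemma show that a lift $\tilde f\co S^n\ra\widetilde W\simeq S^n$ has odd degree. The deck transformation of $\widetilde W$ has no fixed points, so it acts by $-1$ on $H_n\widetilde W$ by the Lefschetz fixed point theorem, as does the antipodal map on $H_nS^n$. Consequently, altering $f$ on the top cell by $m\in\pi_nW=\Z$ changes the degree of $\tilde f$ by $2m$. We may thus assume that this degree is $1$, and then $f$ is a homotopy equivalence.

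The bundle $f^*E$ is the complexification of the tautological real line bundle, and $T\R P^n$ is stably the sum of $n+1$ copies of that real line bundle. By (2), $f^*TW$ is stably isomorphic to $T\R P^n\oplus T\R P^n$. Proposition \ref{prop:top} completes the proof.
\hfill Q.E.D.

\begin{rem}
Proposition \ref{prop:exact} holds neither for $ST^*S^2$ nor for $ST^*\R P^3$. These contact manifolds are filled by the disc bundles in the canonical bundles of $\C P^1$ and of $\C P^1\times\C P^1$, respectively. Both fillings have $c_1=0$ and a symplectic zero section. In particular, Corollary \ref{cor:rp} does not extend to minimal fillings when $n=3$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
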